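\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newcounter{teller}
\renewcommand{\theteller}{\Roman{teller}}
\newenvironment{tabel}{\begin{list}{\rm\bf\Roman{teller}.\hfill}%
{\usecounter{teller}\leftmargin=1.1cm\labelwidth=1.1cm\labelsep=0cm\parsep=0cm}}{\end{list}}
\newcommand{\Ri}{{\bf R}}
\newcommand{\Zi}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\proof}{\noindent{\bf Proof}\hspace{8pt}}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1}\hspace{6pt}}

\begin{document}

\begin{center}
{\Large\bf Self-adjointness of degenerate elliptic operators:}\\[3mm]
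{\Large\bf the Lipschitz threshold}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $H=-\sum^d_{i,j=1}\partial_i\,c_{ij}\,\partial_j$ act on $C_c^\infty(\Ri^d)$, where
$C=(c_{ij})$ is a bounded, real, positive semi-definite matrix. No ellipticity is assumed.
Our main result is that $H$ is essentially self-adjoint if $C^{1/2}$ is locally Lipschitz
continuous and that, if $d\geq3$, no weaker modulus of continuity suffices, even when
$C^{1/2}\in W^{1,r}$ for every finite $r$.

The second main result gives the exact Sobolev conditions for $L_p$-uniqueness,
$1<p<\infty$, in dimension $d\geq3$. Sums of squares of bounded vector fields which are
locally in $W^{1,r}$, with divergence locally in $L_s$, are all $L_p$-unique if and only if
$r\geq2p$ and $1/s\leq1/p-1/2$. Moreover, there are three $C^1$ vector fields for which
uniqueness fails for every $p>2$.
\end{abstract}

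\noindent AMS Subject Classification: 47B25, 47D07, 35J70, 35A02.

\section{Introduction}\label{S1}

A diffusion operator is usually specified by its action on test functions, and the
uniqueness problem \cite{Ebe} asks whether this action determines the evolution.
Robinson and Sikora \cite{RS11} solved the Markov version of the problem for
divergence-form operators with Lipschitz coefficients on an open set $\Omega$. The
criterion is that $\partial\Omega$ has capacity zero. Their matrix of coefficients $C$ is
strictly positive at each point of $\Omega$, and elliptic regularity then confines all
ambiguity to the boundary (\cite{RS11}, Theorem~2.1). We consider operators for which $C$
may degenerate anywhere and in any direction. Uniqueness can then fail in the interior, and
the basic question is how much smoothness prevents this. We answer the question in
dimensions $d\geq3$, for self-adjointness in Theorem~\ref{t1} and for $L_p$-uniqueness in
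Theorem~\ref{t2}.

Let $\Omega\subseteq\Ri^d$ be open and let $X_k=\sigma_k\cdot\nabla$ be a finite family of
real vector fields with $\sigma_k\in L_{\infty,\loc}\cap W^{1,r}_\loc$, where $r\geq2$.
Define $H$ on $C_c^\infty(\Omega)$ by
\begin{equation}\label{eH}
H\varphi=\sum_kX_k^*X_k\varphi=-\sum^d_{i,j=1}\partial_i\,c_{ij}\,\partial_j\varphi\;,
\qquad C=(c_{ij})=\sum_k\sigma_k\otimes\sigma_k\;,
\end{equation}
and set $\Gamma(\varphi)=|X\varphi|^2=\sum_k|X_k\varphi|^2$. If a matrix $C\geq0$ is given
one can take the $\sigma_k$ to be the columns of $C^{1/2}$. All functions will be real.

The Friedrichs extension $H^F$ is submarkovian \cite{FOT}. Thus $R=(I+H^F)^{-1}$ acts
consistently as a contraction on each $L_p$-space, and $R(I+H)\varphi=\varphi$ for all
$\varphi\in C_c^\infty(\Omega)$. Let $p\in\langle1,\infty\rangle$ with $p\leq r$, and let $q$
be the dual exponent. Then $H$ is an operator on $L_p(\Omega)$. It is called
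{\it $L_p$-unique} if exactly one of its extensions generates a continuous semigroup.
Equivalently, $C_c^\infty(\Omega)$ is a core for the $L_p$-realization of $H^F$ (\cite{Ebe},
Theorem~1.2). This holds if and only if, for one or for all $\lambda>0$, the equation
$(\lambda I+H)u=0$ has no non-zero solution $u\in L_q(\Omega)$. Here and below $Hu=f$ means
that $(u,H\varphi)=(f,\varphi)$ for all $\varphi\in C_c^\infty(\Omega)$. For $p=2$ the
property is essential self-adjointness.

Two criteria are classical for bounded $C$ on $\Ri^d$. The first requires $C$ to be
Lipschitz and everywhere invertible (see \cite{Dav} and \cite{RS11}, Section~6). The second
allows arbitrary degeneracy but requires two bounded derivatives. It rests on Oleinik's
inequality \cite{OR} and is due to Wong-Dzung \cite{Won}, who obtained $L_p$-uniqueness for
all $p\in\langle1,\infty\rangle$ (see also \cite{Rob}, Section~6, and \cite{Ouh},
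Theorem~5.2). Ter Elst, Robinson and Sikora (\cite{ERS}, Section~4) gave criteria which mix
the two hypotheses. They needed the core property in order to describe invariant subspaces
by flows, as did \cite{RS08}. Sharp results have been available in one dimension
\cite{CMP}, and Do \cite{Do} describes their extension to higher dimensions as widely open.

Our first result identifies the threshold for self-adjointness.

\begin{thm}\label{t1}
Let $\Omega=\Ri^d$.
\begin{tabel}
\item\label{t1-1}
If $C\geq0$ is bounded and $C^{1/2}$ is locally Lipschitz then $H$ is essentially
self-adjoint.
\item\label{t1-2}
Assume $d\geq3$. Let $\omega\colon\langle0,\infty\rangle\to\langle0,\infty\rangle$ be
increasing, with $\omega(h)/h\to\infty$ as $h\to0$. Then there are a compactly supported
$C\geq0$ and a $c>0$ such that $C^{1/2}\in W^{1,r}(\Ri^d)$ for all $r<\infty$,
\[
\|C^{1/2}(x)-C^{1/2}(y)\|\leq c\,\omega(|x-y|)\qquad(x\neq y)\;,
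\]
and $H$ is not essentially self-adjoint.
\end{tabel}
\end{thm}

The first statement contains both classical criteria for self-adjointness, since each of
them implies that $C^{1/2}$ is locally Lipschitz (\cite{SV}, Section~5.2). It also covers
every finite family of bounded Lipschitz vector fields, with no condition on their rank or
their commutators. For such a family $C$ generally has only one derivative.

The second statement is contrary to what one dimension suggests. If $C=|x|^{2\delta}$ near
the origin of the line then self-adjointness holds precisely for $\delta\geq3/4$ (see
\cite{ERS}, Section~1), and this points to the condition $C^{1/2}\in W^{1,4}$. The exponent
$4$ also governs magnetic Schr\"odinger operators \cite{LeS} and Dirichlet operators
\cite{LiS}. The next theorem shows that $4$ is the correct exponent for the derivatives of
the vector fields, but that their divergences are subject to a separate, stronger,
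condition.

\begin{thm}\label{t2}
Let $d\geq3$, $p\in\langle1,\infty\rangle$ and $p\vee2\leq r\leq s\leq\infty$.
The following conditions are equivalent:
\begin{tabel}
\item\label{t2-1}
$H$ is $L_p$-unique for every finite family of bounded vector fields on $\Ri^d$ with
$\sigma_k\in W^{1,r}_\loc$ and $\divv\sigma_k\in L_{s,\loc}$,
\item\label{t2-2}
$r\geq2p$ and $1/s\leq1/p-1/2$.
\end{tabel}
The implication {\rm\ref{t2-2}$\Rightarrow$\ref{t2-1}} is valid for all $d\geq1$.
\end{thm}

In particular, bounded $W^{1,4}$ vector fields with bounded divergence always give an
essentially self-adjoint operator, and neither exponent can be lowered. If nothing is
assumed about the divergence, i.e.\ if $s=r$, the condition is $p\leq2$ and
$r\geq2p/(2-p)$. Thus Wong-Dzung's theorem extends to Lipschitz square roots for $p\leq2$,
but for no $p>2$.

The negative parts of both theorems come mainly from the following examples. We write $D$
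for the full derivative.

\begin{thm}\label{t3}
Let $\Omega=\Ri^d$ with $d\geq3$.
\begin{tabel}
\item\label{t3-1}
Let $p\in\langle1,2]$ and $r=2p/(2-p)\in\langle2,\infty]$. Let
$\Theta\colon[1,r\rangle\to[1,\infty\rangle$ satisfy $\Theta(t)\to\infty$ as $t\to r$. Then
there are three continuous, compactly supported, vector fields and a $c>0$ such that
$\|D\sigma_k\|_t\leq c\,\Theta(t)$ for all $t\in[1,r\rangle$ and $H$ is not $L_p$-unique.
\item\label{t3-2}
There are three compactly supported $C^1$ vector fields such that $H$ fails to be
$L_p$-unique for every $p\in\langle2,\infty\rangle$.
\end{tabel}
\end{thm}

The positive results are related to the theory of DiPerna and Lions \cite{DL}. Le Bris and
Lions \cite{LL} extended that theory to degenerate parabolic equations with
$\sigma_k\in W^{1,2}$, in a class of solutions for which $X_ku\in L_2$ is assumed. For
self-adjointness this energy estimate is exactly what has to be proved. We obtain it by
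testing the equation with a nonlinear resolvent of the Laplacian. The use of resolvents as
test functions goes back at least to Brezis and Crandall \cite{BC}, and interpolation
against bounded functions produces the exponent $4$ in \cite{LeS} and \cite{LiS}. A relation
of the form $1/s+1/q\leq1/2$ also occurs for advection--diffusion equations \cite{BCC}.

The examples are built by convex integration, in the spirit of the construction of Modena
and Sz\'ekelyhidi \cite{MS} for the transport equation. The mechanism is different, however.
Our fields can be $C^1$, so their flows are regular. The error is made small by
concentrating it near exponentially small holes, of the size introduced by Cioranescu and
Murat \cite{CM}.

Section~\ref{S2} contains the positive results, on an arbitrary open set. The inductive step
of the construction is given in Section~\ref{S3} and Theorem~\ref{t3} is proved in
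Section~\ref{S4}. The proofs of Theorems~\ref{t1} and \ref{t2} are completed in
Section~\ref{S5}. Section~\ref{S6} describes some consequences and the cases which remain
open.

\section{Regularity without ellipticity}\label{S2}

In this section we show that $L_q$-solutions satisfy a Caccioppoli inequality, although no
derivatives of the solutions are assumed to exist. We suppose throughout that
$p\in\langle1,2]$, $1/p+1/q=1$, $1/s=1/p-1/2$ and
\begin{equation}\label{ehyp}
\sigma_k\in L_{\infty,\loc}(\Omega)\cap W^{1,2p}_\loc(\Omega)\;,\qquad
\divv\sigma_k\in L_{s,\loc}(\Omega)\;.
\end{equation}
If $g\in L_{2,\loc}$ then $X_kg$ denotes the distribution
$\divv(g\,\sigma_k)-g\divv\sigma_k$. For $\delta>0$ set
\[
\Phi(t)=\frac{|t|^{q-2}\,t}{1+\delta|t|^{q-1}}\;,\qquad L=\sup_t\Phi'(t)<\infty\;.
\]
Then $\Phi$ is an increasing bijection of $\Ri$ onto $\langle-1/\delta,1/\delta\rangle$, and
$\Phi(t)^2/\Phi'(t)=|t|^q/(q-1)$ for $t\neq0$. If $q=2$ then $L=1$.

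\begin{thm}\label{treg}
Assume $(\ref{ehyp})$. Let $u\in L_{q,\loc}(\Omega)$ and $f\in L_{1,\loc}(\Omega)$ satisfy
$Hu=f$. Then $X_k\Phi(u)\in L_{2,\loc}(\Omega)$ and
\begin{equation}\label{ecacc}
\frac1{2L}\int\eta^2\,|X\Phi(u)|^2\leq\int\eta^2f\,\Phi(u)+\frac2{q-1}\int\Gamma(\eta)\,|u|^q
\end{equation}
for all $\eta\in C_c^\infty(\Omega)$.
\end{thm}
\proof
Fix $\eta$ and $\delta$. Multiply $u$ and the $\sigma_k$ by a test function which is equal to
one near $\supp\eta$. We may then assume that they have compact support in a ball $B$ and
that $Hu=f$ near $\supp\eta$. All norms are taken over $B$.

\step{1} First we regularize $u$. Let $\gamma=\Phi^{-1}$. This is a maximal monotone graph
with $\gamma(0)=0$. For such a graph, and for $\varepsilon>0$ and $u\in L_q(B)$, the theorem
of Brezis and Strauss \cite{BS} and the $L_q$-theory of the Laplacian give a
$v\in W^{2,q}(B)\cap W^{1,q}_0(B)$ such that
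\[
w-\varepsilon\Delta v=u\;,\qquad w=\gamma(v)\;,\qquad\|w\|_q\leq\|u\|_q\;.
\]
Since $|v|\leq1/\delta$ one has $\varepsilon\Delta v\to0$ in the sense of distributions as
$\varepsilon\to0$. Hence $w\to u$ weakly in $L_q$. The norm bound and uniform convexity imply
that the convergence is strong. Therefore $v=\Phi(w)\to\Phi(u)$ boundedly and in measure, and
$\varepsilon\|\Delta v\|_q\to0$. The estimate $\|v\|_{W^{2,q}}\leq c\,\|\Delta v\|_q$ and the
Gagliardo--Nirenberg inequality $\|\nabla v\|_{2q}^2\leq c\,\|v\|_\infty\|v\|_{W^{2,q}}$
(see \cite{Nir}) now give
\[
\varepsilon\,\|v\|_{W^{2,q}}\to0\;,\qquad\varepsilon\,\|\nabla v\|_{2q}^2\to0\;.
\]
Set $v_k=X_kv$. Since $1/(2p)+1/(2q)=1/2$ and $q\geq2$ it follows that $v_k\in W^{1,2}$ and
\begin{equation}\label{esmall}
\varepsilon\int(1+|D\sigma_k|^2)\,|\nabla v|^2\to0\;,\qquad
\varepsilon\,\|\nabla v_k\|_2\to0\;.
\end{equation}

Let $\psi=\eta^2v$. Its mollifications converge in $W^{2,q}\cap W^{1,2q}$, and boundedly
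almost everywhere. Their images under $H$ converge in $L_2$, and so in $L_p$. Thus $\psi$ may
be used as a test function, and
\begin{equation}\label{etest}
(f,\eta^2v)=(w,H\psi)-\varepsilon\,(\Delta v,H\psi)\;.
\end{equation}
Note that $g_k=X_k\psi=\eta^2v_k+2\eta v\,X_k\eta$ is a compactly supported element of
$W^{1,2}$.

\step{2} Consider the first term on the right of (\ref{etest}). For $n\geq1/L$ set
$\gamma_n(t)=\int_0^t(\gamma'\wedge n)$. Then $\gamma_n'\geq1/L$ and
$\gamma_n'(v)\,v^2\leq|w|^q/(q-1)$. Hence
\begin{align*}
(\gamma_n(v),H\psi)=\sum_k\int\gamma_n'(v)\,v_k\,g_k
&\geq\int\gamma_n'(v)\Big(2^{-1}\eta^2|Xv|^2-2\,v^2\,\Gamma(\eta)\Big)\\
&\geq\frac1{2L}\int\eta^2|Xv|^2-\frac2{q-1}\int\Gamma(\eta)\,|w|^q\;.
\end{align*}
But $\gamma_n(v)\to w$ in $L_q$ by dominated convergence. So the same lower bound holds for
$(w,H\psi)$.

\step{3} The second term in (\ref{etest}) is
\begin{equation}\label{esecond}
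-\varepsilon\,(\Delta v,H\psi)=\sum_k\varepsilon\int(\Delta v)\,(\divv\sigma_k)\,g_k
+\sum_k\varepsilon\int(\Delta v)\,\sigma_k\cdot\nabla g_k\;.
\end{equation}
Since $1/q+1/s=1/2$ the first sum is bounded in modulus by
\[
\sum_k\varepsilon\,\|\Delta v\|_q\,\|\divv\sigma_k\|_s\,\|g_k\|_2
=o(1)\,(1+\|\eta\,Xv\|_2)\;.
\]
For the second sum fix $k$, write $\sigma=\sigma_k$, and set
$M=(\divv\sigma)I-D\sigma-(D\sigma)^T$. One has the Rellich-type identity
\[
(\nabla v_k+M\nabla v-\sigma\Delta v)_i
=\sum_j\partial_j(\sigma^j\partial_iv-\sigma^i\partial_jv)\;.
\]
The right hand side is in $L_2$. It is divergence free, by antisymmetry, and hence orthogonal
to $\nabla g_k$. Thus $\sigma\Delta v$ can be replaced by $\nabla v_k+M\nabla v$ in
(\ref{esecond}). Next
\[
\nabla g_k=\eta^2\nabla v_k+\eta R_1+R_0\;,\qquad
R_1=2\,v_k\nabla\eta+2\,(X_k\eta)\nabla v\;,\qquad R_0=2\,v\,\nabla(\eta X_k\eta)\;.
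\]
Here $|R_1|\leq c\,|\nabla v|$ and $\|R_0\|_2\leq c$, with $c$ independent of $\varepsilon$.
Using the positive term $\eta^2|\nabla v_k|^2$ to absorb the cross terms one finds
\[
\nabla g_k\cdot(\nabla v_k+M\nabla v)\geq-c\,(|R_1|^2+|M\nabla v|^2)
-|R_0|\,(|\nabla v_k|+|M\nabla v|)\;.
\]
The integral of the right hand side is $o(1/\varepsilon)$ by (\ref{esmall}).

\step{4} Combination of these estimates gives
\[
\frac1{2L}\,\|\eta\,Xv\|_2^2\leq(f,\eta^2v)+\frac2{q-1}\int\Gamma(\eta)\,|w|^q
+o(1)\,(1+\|\eta\,Xv\|_2)\;.
\]
The first two terms on the right converge to the right hand side of (\ref{ecacc}). In
particular $\eta\,X_kv$ is bounded in $L_2$. It converges to $\eta\,X_k\Phi(u)$ as a
distribution, and the theorem follows from the weak lower semicontinuity of the norm.
\qed

The usual completeness criterion is an immediate consequence.

\begin{cor}\label{ccomplete}
Assume $(\ref{ehyp})$. Suppose there are $\eta_n\in C_c^\infty(\Omega)$ with
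$0\leq\eta_n\leq1$, $\eta_n\to1$ pointwise and $K=\sup_n\|\Gamma(\eta_n)\|_\infty<\infty$.
Then $H$ is $L_p$-unique.
\end{cor}
\proof
Let $u\in L_q(\Omega)$ satisfy $Hu=-\lambda u$. Then (\ref{ecacc}) gives
$\lambda\int\eta_n^2\,u\,\Phi(u)\leq2K(q-1)^{-1}\|u\|_q^q$. Let $\delta\to0$ and
$n\to\infty$. The left hand side converges to $\lambda\|u\|_q^q$. So $u=0$ if $\lambda$ is
large.
\qed

One also recovers the interior regularity theorem of \cite{RS11}, Theorem~2.1, without the
hypothesis $C>0$. Thus for Lipschitz vector fields the self-adjoint extensions of $H$ can
differ only at the boundary or at infinity.

\begin{cor}\label{cinterior}
If the $\sigma_k$ are locally Lipschitz on $\Omega$ then
$C_c^\infty(\Omega)D(H^*)\subseteq D(\overline H)$ on $L_2(\Omega)$.
\end{cor}
\proof
Let $u\in D(H^*)$ and $\eta\in C_c^\infty(\Omega)$. Theorem~\ref{treg} with $q=2$ gives
$X_ku\in L_{2,\loc}$ in the limit $\delta\to0$. Choose $\eta_1,\eta_2\in C_c^\infty(\Omega)$
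with $\eta_1=1$ near $\supp\eta$ and $\eta_2=1$ near $\supp\eta_1$. Let $\widehat H$ be the
operator on $\Ri^d$ defined by the fields $\eta_2\sigma_k$. It is essentially self-adjoint by
Corollary~\ref{ccomplete}. If $\varphi\in C_c^\infty(\Ri^d)$ then
\begin{equation}\label{eleib}
\eta\,\widehat H\varphi=H(\eta\varphi)-\varphi\,H\eta+2\sum_k(X_k\eta)(X_k\varphi)\;.
\end{equation}
Now $H\eta$ is bounded, $X_k\eta$ is Lipschitz and $X_k^*(u\,X_k\eta)\in L_2$. Pairing
(\ref{eleib}) with $u$ therefore gives
$|(\eta u,\widehat H\varphi)|\leq c\,\|\varphi\|_2$. Hence there are
$\varphi_n\in C_c^\infty(\Ri^d)$ which converge to $\eta u$ in the graph norm of
$\widehat H$. Finally (\ref{eleib}), with $\eta_1$ in place of $\eta$, and the identity
$\|\eta_2X\varphi\|_2^2=(\varphi,\widehat H\varphi)$ show that $\eta_1\varphi_n$ is a Cauchy
sequence in the graph norm of $H$. Its limit is $\eta u$.
\qed

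\section{Approximate solutions}\label{S3}

In this section we give the inductive step in the proof of Theorem~\ref{t3}. We work in
$\Ri^3$ with coordinates $(x,y)\in\Ri^2\times\Ri$. Until the end of Section~\ref{S4} the
operators $\nabla$ and $\divv$ act only on $x$. Set $S=\langle0,1\rangle^2$ and
$Q=S\times\langle0,1\rangle$.

The model is a stack of conducting sheets $y={\rm const}$, with conductivity $\rho(x,y)$,
which are joined by thin vertical wires. We look for a potential $u$ and a current which
satisfies the conservation law exactly, and Ohm's law up to a defect. The defect is cancelled
by oscillations of $\rho$ and $u$ from one sheet to the next. These produce sources in the
sheets, and the sources are led to new wires. The new defect is bounded in $L_2$, but it is
concentrated on a set of arbitrarily small measure. So it is small in every norm which is
strictly weaker than the $L_2$-norm.

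We begin with the norms. Let $r\in[2,\infty]$ and let
$\Theta\colon[1,r\rangle\to[1,\infty\rangle$ tend to infinity at $r$. For functions supported
in $\overline Q$ set
\[
\|f\|_{r,\Theta}=\sup_{1\leq t<r}\Theta(t)^{-1}\|f\|_t\;.
\]
If $f$ vanishes outside a set of measure $\mu\leq1$ then H\"older's inequality gives
\begin{equation}\label{etheta}
\|f\|_{r,\Theta}\leq\theta(\mu)\,\|f\|_r\;,\qquad
\theta(\mu)=\sup_{1\leq t<r}\Theta(t)^{-1}\mu^{1/t-1/r}\leq1\;.
\end{equation}
Moreover, $\theta(\mu)\to0$ as $\mu\to0$. We treat the two statements of Theorem~\ref{t3}
together by fixing exponents and norms in one of the following ways.

\smallskip
\noindent{\bf Case I}\hspace{6pt}
$p$, $r$ and $\Theta$ are as in Theorem~\ref{t3}.\ref{t3-1}, $q$ is dual to $p$,
$\|\cdot\|_{(1)}=\|\cdot\|_q$ and $\|\cdot\|_{(2)}=\|\cdot\|_{r,\Theta}$.

\smallskip
\noindent{\bf Case II}\hspace{6pt}
$p=q=2$, $r=\infty$, $\|\cdot\|_{(1)}=\|\cdot\|_{2,\Theta}$ with $\Theta(t)=(2-t)^{-1}$, and
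$\|\cdot\|_{(2)}=\|\cdot\|_\infty$.

\smallskip
In both cases $1/q+1/r=1/2$, $\|\cdot\|_1\leq\|\cdot\|_{(1)}\leq\|\cdot\|_q$ and
$\|\cdot\|_{(2)}\leq\|\cdot\|_r$. Neither norm is increased by mollification. For bounded
measurable $m\colon Q\to\Ri^2$ define
\[
\nu(m)=\inf\{\,\|A\|_{(1)}\|B\|_{(2)}:\ m=AB\,\}\;,
\]
where $A\colon Q\to\Ri^2$ and $B\colon Q\to\Ri$ are bounded and measurable. H\"older's
inequality gives $\|m\|_1\leq c\,\nu(m)$, with $c=\Theta(p)$ in Case~I and $c=1$ in Case~II.

\begin{lemma}\label{lfactor}
If $N\subseteq Q$ is measurable then
$\nu(m)\leq2\,\|m\one_{Q\setminus N}\|_2+2\,\theta(|N|)\,\|m\|_2$.
\end{lemma}
\proof
On the set where $m\neq0$ put $B=|m|^{2/r}$ and $A=m/B$, and put $A=0$ and $B=0$ elsewhere.
Then $\|A\|_q\|B\|_r=\|m\|_2$. Apply this to $m\one_{Q\setminus N}$ and to $m\one_N$. By
(\ref{etheta}) the products $n_1$, $n_2$ of the norms $\|\cdot\|_{(1)}$ and $\|\cdot\|_{(2)}$
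of the factors satisfy $n_1\leq\|m\one_{Q\setminus N}\|_2$ and
$n_2\leq\theta(|N|)\|m\|_2$. Rescale each pair of factors to have equal norms and add the
two pairs, which vanish outside disjoint sets. This gives
$\nu(m)\leq(n_1^{1/2}+n_2^{1/2})^2\leq2(n_1+n_2)$.
\qed

Next we describe the cross-sections of the wires. If $E$ is a bounded function on $S$ let
$[E]$ be the least constant such that
\[
\int_SE^2\psi^2\leq[E]^2\int_S(|\nabla\psi|^2+\psi^2)
\]
for all $\psi\in C^1(\overline S)$. This defines a norm which is monotone in $|E|$.

Let $K$ be a non-empty compact subset of an open set $O\subseteq S$. For small $\ell>0$ let
$\Lambda$ be the set of points of $\ell\,\Zi^2$ within distance $2\ell$ of $K$, and let
$d_\Lambda$ denote the distance to $\Lambda$. Set
\[
h=2^{-1}\ell\,e^{-1/\ell^2}\;,\quad\zeta=\ell^2/(d_\Lambda\vee h)\;,\quad
W_\ell=\{d_\Lambda\leq h\}\;,\quad N_\ell=\{d_\Lambda\leq\ell^2\}\;.
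\]
Then $W_\ell\subseteq N_\ell\subset O$ and $\zeta\geq1$ on $N_\ell$. The following elementary
facts are proved in the appendix.

\begin{lemma}\label{lholes}
There is an absolute constant $c$ such that the following hold for all small $\ell$.
\begin{tabel}
\item\label{lh-1}
$|N_\ell|\leq c\,\ell^2$, $\;\int_S\zeta^2\leq c$ and
$\int_{S\setminus N_\ell}\zeta^2\leq c\,\ell^2\log(1/\ell)$.
\item\label{lh-2}
There is a $\chi\in C^\infty(\Ri^2)$ with $0\leq\chi\leq1$, $\chi=0$ on $W_\ell$, $\chi=1$
outside $N_\ell$ and $|\nabla\chi|\leq c\,\zeta$.
\item\label{lh-3}
There is a linear map $T$, from smooth planar vector fields supported in $K$ to smooth fields
supported in a fixed compact subset of $O$, such that
\[
\supp\divv TP\subseteq\{d_\Lambda\leq h/2\}\;,\qquad|TP-P|\leq c\,\|\divv P\|_\infty\,\zeta\;.
\]
It preserves smooth dependence on parameters and commutes with differentiation with respect
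to them.
\item\label{lh-4}
$[\,\zeta\one_{W_\ell}]\leq c\,\ell$.
\end{tabel}
\end{lemma}

Now fix $F_0\in C_c^\infty(Q;\Ri^2)$ such that $u_0=\divv F_0$ satisfies $\|u_0\|_1=1$. Fix
also $\varepsilon\in\langle0,1/2]$. It will be chosen in Section~\ref{S4} and will depend
only on $p$. A {\it configuration} consists of
\begin{itemize}
\item functions $Z$, $u$, $G$ with $Z-y,\,u,\,G\in C_c^\infty(Q)$, and a field
$F\in C_c^\infty(Q;\Ri^2)$,
\item a finite union $W\subset S$ of closed discs, and a non-negative $a\in C_c^\infty(S)$
supported in $W$,
\end{itemize}
subject to the conditions
\begin{equation}\label{econf}
\divv F+\partial_yG=u_0\;,\qquad u=0\ \text{ on }W\times\Ri\;,\qquad
|G(x,y)|\leq\varepsilon\,a(x)\;.
\end{equation}
With each configuration we associate $U=(S\setminus W)\times\langle0,1\rangle$ and
\[
\rho=\partial_yZ\;,\qquad m=(\rho\,\nabla u-F)\,\one_U\;,\qquad
E(x)=\one_W(x)\,\sup_y|F(x,y)|\;.
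\]
Thus $m$ is the defect outside the wires, and $E$ bounds the horizontal defect inside them.
We use the norm $\|f\|_{C^1}=\|f\|_\infty+\|Df\|_\infty$.

\begin{prop}\label{pstep}
Let $\alpha,\beta,\delta>0$ and suppose a configuration satisfies $\nu(m)<\alpha\beta$. Then
there is a second configuration, distinguished by primes, such that
\begin{tabel}
\item\label{ps-1}
$\|u'-u\|_{(1)}\leq3\alpha$ and $\|\nabla(\rho'-\rho)\|_{(2)}\leq2\beta$,
\item\label{ps-2}
$\|Z'-Z\|_{C^1}+\|\nabla^2(Z'-Z)\|_\infty+\|a'-a\|_{C^1}\leq\delta$,
\item\label{ps-3}
$[E']\leq[E]+\delta$ and $\nu(m')<\delta$.
\end{tabel}
\end{prop}
\proof
Write $m=AB$ with $\|A\|_{(1)}<\alpha$ and $\|B\|_{(2)}<\beta$. Restrict both factors to a
large compact subset of $U$ and mollify them. This gives $A$ and $B$ which are smooth and
compactly supported in $U$, satisfy the same norm bounds, and obey
\begin{equation}\label{eAB}
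\|m-AB\|_2<\delta/4\;.
\end{equation}
We now choose three parameters $\lambda$, $\ell$ and $\kappa$, in this order.

\step{1} Introduce an auxiliary variable $\tau\in\Ri/2\pi\Zi$ and the phases
$\vartheta_j=\lambda x_j+j\tau$ for $j=1,2$. Define functions of $(x,y,\tau)$ by
\[
w=2\sum_{j=1}^2A_j\cos\vartheta_j\;,\qquad
Y=-\lambda^{-1}B\sum_{j=1}^2j^{-1}\cos\vartheta_j\;,\qquad
\varrho=\partial_\tau Y=\lambda^{-1}B\sum_{j=1}^2\sin\vartheta_j\;.
\]
Fix $\lambda$ so large that
\begin{equation}\label{elambda}
|\varrho|\leq\delta/2\;,\qquad|\nabla\varrho|\leq\sqrt2\,|B|+\beta/2\;.
\end{equation}
The mean over $\tau$ of $\sin\vartheta_i\cos\vartheta_j$ is zero and that of
$\sin\vartheta_i\sin\vartheta_j$ is $\delta_{ij}/2$. Therefore $\varrho\,\nabla w$ has mean
$-AB$, whilst $\rho\,\nabla w$ and $\varrho\,\nabla u$ have mean zero. Hence
\begin{equation}\label{eP}
(\rho+\varrho)\,\nabla(u+w)=\rho\,\nabla u-AB+\partial_\tau P
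\end{equation}
with $P$ smooth and periodic in $\tau$. As a function of $(x,y)$ it is supported in
$\supp A\cup\supp B$. Below, $M$ denotes constants which may depend on everything chosen so
far, but not on $\ell$ or $\kappa$.

\step{2} Apply Lemma~\ref{lholes} with $O=S\setminus W$ and with a set $K$ which contains the
projection of $\supp A\cup\supp B$. Set $\widetilde P=TP$, where $y$ and $\tau$ are treated
as parameters. Then
\begin{equation}\label{ePt}
|\partial_\tau\widetilde P-\partial_\tau P|\leq M\zeta\;.
\end{equation}
Choose a non-negative $a_\ell\in C_c^\infty(S)$ which is supported in $W_\ell$, is strictly
positive on $\{d_\Lambda\leq h/2\}$ and satisfies $\|a_\ell\|_{C^1}\leq\delta/4$.

For a function $f$ of $(x,y,\tau)$ write $f_\kappa(x,y)=f(x,y,\kappa y)$. Define
\begin{align*}
Z'&=Z+\kappa^{-1}Y_\kappa\;,&u'&=\chi\,(u+w_\kappa)\;,&W'&=W\cup W_\ell\;,\\
F'&=F+\kappa^{-1}\partial_y(\widetilde P_\kappa)\;,&
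G'&=G-\kappa^{-1}\divv\widetilde P_\kappa\;,&a'&=a+a_\ell\;.
\end{align*}
The first two conditions in (\ref{econf}) clearly persist. Moreover, $G'-G$ is
$O(\kappa^{-1})$ and it is supported where $d_\Lambda\leq h/2$. So the third condition holds
for large $\kappa$. Here and below $O(\kappa^{-1})$ is uniform on $Q$, with a constant which
may depend on $\ell$.

\step{3} It remains to verify the estimates. The operator $\nabla$ commutes with
$f\mapsto f_\kappa$, and
\begin{equation}\label{eexp}
\rho'-\rho=\varrho_\kappa+O(\kappa^{-1})\;,\quad
\nabla(\rho'-\rho)=(\nabla\varrho)_\kappa+O(\kappa^{-1})\;,\quad
F'-F=(\partial_\tau\widetilde P)_\kappa+O(\kappa^{-1})\;.
\end{equation}
In addition $Z'-Z$ and its derivatives with respect to $x$ are $O(\kappa^{-1})$. Thus
(\ref{elambda}) gives Statement~\ref{ps-2} and the second bound in Statement~\ref{ps-1} for
large $\kappa$. The first bound holds for small $\ell$ since
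$|u'-u|\leq2\sqrt2\,|A|+|u|\one_{N_\ell}$ and $q<\infty$.

Next, $F'=F$ on $W\times\Ri$. On $W_\ell\times\Ri$ one has $|F'|\leq M\zeta$ for large
$\kappa$, by (\ref{ePt}), (\ref{eexp}) and the bound $\zeta\geq1$. Therefore
$[E']\leq[E]+M\ell$ by Lemma~\ref{lholes}.\ref{lh-4}.

Finally, (\ref{eP}) and (\ref{eexp}) show that on $U'$
\begin{multline*}
m'=m-AB+(\partial_\tau P-\partial_\tau\widetilde P)_\kappa
+(\chi-1)\big((\rho+\varrho)\nabla(u+w)\big)_\kappa\\
+\big((\rho+\varrho)(u+w)\big)_\kappa\nabla\chi+O(\kappa^{-1})\;.
\end{multline*}
But $1-\chi\leq\zeta$ and $|\nabla\chi|\leq c\,\zeta$. Hence
\[
|m'|\leq|m-AB|+M\zeta+O(\kappa^{-1})
\]
on $Q$. Apply Lemma~\ref{lfactor} with $N=N_\ell\times\langle0,1\rangle$ and use (\ref{eAB})
and Lemma~\ref{lholes}.\ref{lh-1}. This gives
\[
\nu(m')\leq\delta/2+M\ell\,(\log(1/\ell))^{1/2}+M\,\theta(c\,\ell^2)+O(\kappa^{-1})\;.
\]
All the statements follow by choosing first $\ell$ small and then $\kappa$ large.
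\qed

\section{Non-uniqueness}\label{S4}

In this section we iterate Proposition~\ref{pstep}. The function $Z$ is used as a change of
variables which converts the conductivity $\rho$ into the divergence of a vector field. The
errors which accumulate inside the wires are never corrected. They are controlled instead by
the graph norm of $H$.

\medskip
\noindent{\bf Proof of Theorem~\ref{t3}}\hspace{8pt}
We assume $d=3$ until the last step.

\step{1} First we construct the vector fields. Begin with the configuration $Z=y$, $u=u_0$,
$F=F_0$, $G=0$, $a=0$ and $W=\emptyset$, and let $m_0$ be its defect. Set
$\alpha_n=2^{-n}\varepsilon$ for $n\geq1$. Choose $\beta_1$ with
$\nu(m_0)<\alpha_1\beta_1$, and set $\beta_n=2^{-n}$ for $n\geq2$. Apply
Proposition~\ref{pstep} successively with $\alpha=\alpha_n$, $\beta=\beta_n$ and
$\delta=\alpha_{n+1}\beta_{n+1}$. The resulting configurations satisfy
\begin{equation}\label{eiter}
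\|u_n-u_0\|_{(1)}\leq3\varepsilon\;,\qquad\|Z_n-y\|_{C^1}\leq\varepsilon\;,\qquad
[E_n]\leq\varepsilon\;,\qquad\|m_n\|_1\to0\;.
\end{equation}
Moreover, $u_n\to u$ with respect to $\|\cdot\|_{(1)}$, and $Z_n\to Z$ and $a_n\to a$ in
$C^1$. The derivatives $D\nabla Z_n=(\nabla^2Z_n,\nabla\rho_n)$ converge with respect to
$\|\cdot\|_{(2)}$, and in particular in $L_2$.

The maps $\Psi_n(x,y)=(x,Z_n(x,y))$ are diffeomorphisms of $\Ri^3$ which are the identity
outside $Q$. Their Jacobians $\rho_n$ take values in $[1/2,2]$. They converge in $C^1$,
together with their inverses, to a diffeomorphism $\Psi$ with Jacobian $\rho=\partial_yZ$.
Consequently the operators $f\mapsto f\circ\Psi_n^{-1}$ are uniformly bounded and strongly
convergent on $L_t$ for each $t\in[1,\infty\rangle$. Set
\[
b_n=(\nabla Z_n)\circ\Psi_n^{-1}\;,\qquad b=(\nabla Z)\circ\Psi^{-1}\;.
\]
The chain rule shows that $b_n\to b$ uniformly and in $W^{1,2}$, and that
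$\|Db\|_{(2)}<\infty$. In Case~II one has $b_n\to b$ in $C^1$.

Denote the coordinates in the image of $\Psi$ by $(x,z)$. Fix $\xi\in C_c^\infty(\Ri^3)$ with
$\xi=1$ near $\overline Q$, write $b=(b^1,b^2)$, and define
\[
X_1=\xi\,\partial_1+b^1\partial_z\;,\qquad X_2=\xi\,\partial_2+b^2\partial_z\;,\qquad
X_3=\xi\,a(x)\,\partial_z\;.
\]
These fields have the regularity asserted in Statement~\ref{t3-1} in Case~I, and in
Statement~\ref{t3-2} in Case~II. Let $H$ be the corresponding operator. Let $X^{(n)}_k$ and
$H_n$ be the fields and the operator obtained from $b_n$ and $a_n$. If
$\varphi\in C_c^\infty(\Ri^3)$ then $H_n\varphi\to H\varphi$ in $L_2$, and uniformly in
Case~II. All these functions are supported in $\supp\xi$.

\step{2} Next we show that $\widetilde u_n=u_n\circ\Psi_n^{-1}$ is an approximate solution.
Fix $\varphi\in C_c^\infty(\Ri^3)$ and set $\varphi_n=\varphi\circ\Psi_n$. On $Q$ one has
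\[
(X^{(n)}_j\varphi)\circ\Psi_n=\partial_j\varphi_n\quad(j=1,2)\;,\qquad
(X^{(n)}_3\varphi)\circ\Psi_n=a_n\,\rho_n^{-1}\partial_y\varphi_n\;.
\]
Moreover, $X_3^{(n)}\widetilde u_n=0$ since $u_n$ vanishes on $W_n\times\Ri$. For the same
reason $\rho_n\nabla u_n=F_n+m_n-\one_{W_n}F_n$ almost everywhere on $Q$. It then follows
from (\ref{econf}) that
\[
(\widetilde u_n,H_n\varphi)=\int_Q\rho_n\nabla u_n\cdot\nabla\varphi_n
=-\int_Qu_0\,\varphi_n-\int_QG_n\,\partial_y\varphi_n
+\int_Q(m_n-\one_{W_n}F_n)\cdot\nabla\varphi_n\;.
\]
Set $\Xi=|X^{(n)}\varphi|\circ\Psi_n$ and $\widehat E=E_n+2\varepsilon$. Then
$[\widehat E]\leq3\varepsilon$ and
\begin{equation}\label{eapprox}
\Big|(\widetilde u_n,H_n\varphi)+\int_Qu_0\,\varphi_n\Big|
\leq\|m_n\|_1\,\|\nabla\varphi_n\|_\infty+\int_Q\widehat E\,\Xi\;.
\end{equation}

\step{3} We now prove that
\begin{equation}\label{ewire}
\int_Q\widehat E\,\Xi\leq c_p\,\varepsilon\,\|(I+H_n)\varphi\|_p
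\end{equation}
with $c_p$ depending only on $p$. One may assume $\|(I+H_n)\varphi\|_p=1$. Then
$\|\varphi\|_p\leq1$. The function $\gamma(t)=t\,(1+t^2)^{p/2-1}$ satisfies
$|\gamma(t)|\leq|t|^{p-1}$ and $\gamma'(t)\geq(p-1)(1+t^2)^{p/2-1}$, because
$p\in\langle1,2]$. Therefore
\[
(p-1)\int(1+\varphi^2)^{p/2-1}|X^{(n)}\varphi|^2\leq(\gamma(\varphi),(I+H_n)\varphi)\leq1\;.
\]
A change of variables gives
\begin{equation}\label{eenergy}
\int_Q(1+\varphi_n^2)^{p/2-1}\,\Xi^2\leq2/(p-1)\;.
\end{equation}
Set $\psi=(1+\varphi_n^2)^{p/4}$. Then $|\nabla\psi|^2\leq(1+\varphi_n^2)^{p/2-1}\Xi^2$ on $Q$
and $\int_Q\psi^2\leq3$. Apply the definition of $[\widehat E]$ for each fixed $y$ and note
that $1-p/2\leq p/2$. This gives
\[
\int_Q\widehat E^2\,(1+\varphi_n^2)^{1-p/2}\leq\int_Q\widehat E^2\psi^2
\leq9\varepsilon^2\,(3+2/(p-1))\;.
\]
Now (\ref{ewire}) follows from this bound, (\ref{eenergy}) and the Cauchy--Schwarz
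inequality.

\step{4} Set $\widetilde u=u\circ\Psi^{-1}$ and $v=(u_0/\rho)\circ\Psi^{-1}$. One has
$\widetilde u_n\to\widetilde u$ in $L_q$ in Case~I, and in $L_t$ for all $t\in[1,2\rangle$ in
Case~II. So one can pass to the limit in (\ref{eapprox}) and (\ref{ewire}) to obtain
\begin{equation}\label{elimit}
|(\widetilde u,H\varphi)+(v,\varphi)|\leq c_p\,\varepsilon\,\|(I+H)\varphi\|_p
\end{equation}
for all $\varphi\in C_c^\infty(\Ri^3)$. Moreover, $\|v\|_1=1$ and
$\|\widetilde u-v\|_1=\|\rho\,u-u_0\|_1\leq7\varepsilon$ by (\ref{eiter}).

Let $p_1=p$ in Case~I, and let $p_1\in\langle2,\infty\rangle$ be arbitrary in Case~II. Then
$\widetilde u$ and $v$ belong to the dual of $L_{p_1}$. Suppose that $H$ is $L_{p_1}$-unique.
Set $g=\sgn\widetilde u$, which vanishes outside $Q$. There are
$\varphi^{(j)}\in C_c^\infty(\Ri^3)$ with $(I+H)\varphi^{(j)}\to g$ in $L_{p_1}$.
Multiplication by a test function which is one near $\supp\xi$ commutes with $H$. Hence we
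may assume that the $\varphi^{(j)}$ are supported in a fixed compact set, and then the
convergence also holds in $L_p$. In addition $\varphi^{(j)}\to Rg$ in $L_{p_1}$, and
$|Rg|\leq1$. Therefore (\ref{elimit}) gives
\[
1-7\varepsilon\leq\|\widetilde u\|_1
=\lim_{j\to\infty}\Big((\widetilde u,H\varphi^{(j)})+(v,\varphi^{(j)})
+(\widetilde u-v,\varphi^{(j)})\Big)\leq c_p\,\varepsilon+7\varepsilon\;.
\]
This is a contradiction if $\varepsilon$ is chosen with $(c_p+14)\,\varepsilon<1$. The choice
is independent of $p_1$. So the theorem is proved for $d=3$.

\step{5} Finally let $d>3$. By Step~4 there is a non-zero $w$ in the dual of
$L_{p_1}(\Ri^3)$ with $(I+H)w=0$. Multiply the three fields by a function
$\xi_1\in C_c^\infty(\Ri^{d-3})$ of the remaining variables which is equal to one on a ball.
This preserves their regularity. If $\xi_2$ is a non-zero test function supported in the ball
then $w\otimes\xi_2$ solves the corresponding equation on $\Ri^d$.
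\qed

\section{Uniqueness criteria}\label{S5}

In this section we prove Theorems~\ref{t1} and \ref{t2}. One more example is needed. It shows
that the condition $r\geq2p$ cannot be relaxed even if the divergences vanish. The idea is to
realize the one-dimensional degeneracy $|x_1|^\delta$ by incompressible fields.

\begin{prop}\label{pdivfree}
Let $d\geq2$, $p\in\langle1,2]$ and $2\leq r<2p$. There are four bounded, divergence free,
vector fields in $W^{1,r}_\loc(\Ri^d)$ for which $H$ is not $L_p$-unique.
\end{prop}
\proof
Choose $\delta$ with $2-2/r<\delta<2-1/p$. Then $\delta\in\langle1,2\rangle$. Choose
$\chi\in C_c^\infty(1/2,2)$ with $\sum_{j\in\Zi}\chi(2^jt)^2=1$ for $t>0$, and set
$f_j(x_1)=2^{-j}|x_1|^{\delta/2}\chi(2^j|x_1|)$ for $j\geq0$. Consider the four functions
\[
\psi=\sum_jf_j(x_1)\cos(2^jx_2)\;,\qquad\psi=\sum_jf_j(x_1)\sin(2^jx_2)\;,
\]
where each sum is taken either over the even $j\geq0$ or over the odd $j\geq1$. The terms in
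each sum have disjoint supports. The four fields
$\sigma=(\partial_2\psi,-\partial_1\psi,0,\ldots,0)$ vanish for $|x_1|\geq2$, and they satisfy
$|\sigma|\leq c\,|x_1|^{\delta/2}$ and $|D\sigma|\leq c\,|x_1|^{\delta/2-1}$. Since
$(1-\delta/2)\,r<1$ they are in $W^{1,r}_\loc$, and they are divergence free. The mixed terms
in $C$ cancel, so
\[
H=-\partial_1\,c_1(x_1)\,\partial_1-c_2(x_1)\,\partial_2^2\;,\qquad
c_1=\sum_{j\geq0}4^jf_j^2\;,\qquad c_2=\sum_{j\geq0}(f_j')^2\;.
\]
Here $c_2$ is bounded and $c_1=|x_1|^\delta$ for $|x_1|\leq1$.

Let $u=(\sgn x_1)\,|x_1|^{1-\delta}\chi_1(x_1)\,\chi_2(x_2,\ldots,x_d)$, where
$\chi_1\in C_c^\infty(-1,1)$ is one near the origin and $\chi_2$ is a non-zero test function.
Then $u\in L_q$ because $(\delta-1)\,q<1$. Near the hyperplane $x_1=0$ one has $c_1u\to0$,
and the flux $c_1\partial_1u=(1-\delta)\chi_2$ is the same on both sides. Therefore
integration by parts produces no boundary term, and $Hu=f$ with a compactly supported
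$f\in L_q$. If $H$ were $L_p$-unique one would have $u=R(u+f)$. Since $u+f\in L_2$ this would
place $u$ in the form domain of $H^F$. But
$\int_{x_1\neq0}c_1|\partial_1u|^2=\infty$ because $\delta>1$.
\qed

\noindent{\bf Proof of Theorem~\ref{t2}}\hspace{8pt}
\ref{t2-2}$\Rightarrow$\ref{t2-1}\hspace{6pt}
The conditions imply $p\leq2$ and (\ref{ehyp}). Since the fields are bounded,
Corollary~\ref{ccomplete} applies with $\eta_n(x)=\eta(x/n)$, where $\eta$ is a test function
with $0\leq\eta\leq1$ and $\eta(0)=1$.

\smallskip
\noindent\ref{t2-1}$\Rightarrow$\ref{t2-2}\hspace{6pt}
If $p>2$ then Condition~\ref{t2-1} fails by Theorem~\ref{t3}.\ref{t3-2}. So assume $p\leq2$.
If $1/s>1/p-1/2$ then the fields of Theorem~\ref{t3}.\ref{t3-1} are in $W^{1,s}$. They have
compact support and $r\leq s$, so Condition~\ref{t2-1} fails again. If $r<2p$ it fails by
Proposition~\ref{pdivfree}.
\qed

\noindent{\bf Proof of Theorem~\ref{t1}}\hspace{8pt}
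\ref{t1-1}.\hspace{6pt}
Apply the implication \ref{t2-2}$\Rightarrow$\ref{t2-1} of Theorem~\ref{t2}, with $p=2$ and
$r=s=\infty$, to the columns of $C^{1/2}$.

\smallskip
\noindent\ref{t1-2}.\hspace{6pt}
Apply Theorem~\ref{t3}.\ref{t3-1} with $p=2$ and $\Theta(t)=1\vee e^t\omega(e^{-t})$. Morrey's
inequality
\[
|\sigma_k(x)-\sigma_k(y)|\leq c\,\|D\sigma_k\|_t\,|x-y|^{1-d/t}
\]
holds with $c$ independent of $t\geq d+1$. If $|x-y|$ is small then the choice
$t=-\log|x-y|$ gives $|\sigma_k(x)-\sigma_k(y)|\leq c'\,\omega(|x-y|)$. For the remaining
values this bound follows because $\sigma_k$ is bounded and $\omega$ is increasing.

Let $\sigma$ be the $d\times d$ matrix whose rows are $\sigma_1,\sigma_2,\sigma_3$ and zeros.
Then $C^{1/2}=(\sigma^T\sigma)^{1/2}$. The map $\sigma\mapsto(\sigma^T\sigma)^{1/2}$ is
Lipschitz, with constant $\sqrt2$ for the Hilbert--Schmidt norm, by the inequality of Araki
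and Yamagami \cite{AY}. Hence $C^{1/2}$ inherits both the modulus of continuity and the
Sobolev regularity of the fields.
\qed

\section{Concluding remarks}\label{S6}

We finish with comments on Markov uniqueness, on the associated evolution and on the scope of
the results.

\subsection{Markov uniqueness}

The operator of Theorem~\ref{t1}.\ref{t1-2} is $L_p$-unique for every $p\in\langle1,2\rangle$,
by Theorem~\ref{t2}. Consequently it is Markov unique (\cite{Ebe}, Lemma~1.6). It has
infinitely many self-adjoint extensions, but only the Friedrichs extension is submarkovian.

Every solution of $(I+H)u=0$ vanishes outside the compact support of $C$. Therefore the
example can be placed in any open set which contains this support, and the conclusion of
Corollary~\ref{cinterior} fails for it. In contrast to the situation of \cite{RS11}, no
condition at the boundary or at infinity can restore self-adjointness.

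\subsection{Evolution and invariance}

If $0\neq u\in L_q$ and $(I+H)u=0$ then $v(t)=e^tu$ and $v(t)=e^{-tH^F}u$ are distinct
solutions of $\partial_tv+Hv=0$ with the same initial value. Hence the heat equation of the
$C^1$ fields in Theorem~\ref{t3}.\ref{t3-2} has non-unique solutions in $L_q$ for every
$q\in\langle1,2\rangle$, although the operator is essentially self-adjoint.

In the positive direction, assume $C^{1/2}\in W^{1,\infty}(\Ri^d)$. Then
Theorem~\ref{t1}.\ref{t1-1} supplies the core hypothesis of \cite{ERS}, Theorem~1.1. Thus, for
each measurable set $A$, the subspace $L_2(A)$ is invariant under $e^{-tH^F}$ if and only if
it is invariant under the flows of the fields $\sum_jc_{ij}\partial_j$.

\subsection{The remaining cases}

The construction uses two dimensions for the sheets and one for the wires. In the plane the
conditions of Theorem~\ref{t2} are sufficient, and for $p\leq2$ the condition on $r$ is
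necessary by Proposition~\ref{pdivfree}. We do not know whether the condition on $s$ is
necessary if $d=2$. We have also left open how much H\"older continuity of the derivatives of
the fields restores $L_p$-uniqueness for a given $p>2$.

\appendix
\section{Planar perforations}\label{SA}

In this appendix we verify the properties of the holes used in Section~\ref{S3}.

\medskip
\noindent{\bf Proof of Lemma~\ref{lholes}}\hspace{8pt}
Assume $\ell$ is so small that the squares $\xi+[-\ell,\ell]^2$, $\xi\in\Lambda$, are
contained in $O$. Note that $\log(\ell/(2h))=\ell^{-2}$.

\smallskip
\noindent\ref{lh-1}.\hspace{6pt}
The set $S$ meets at most $c\,\ell^{-2}$ of the squares of side $\ell$ centred at the points
$\xi\in\ell\,\Zi^2$. This gives the bound on $|N_\ell|$. On each of these squares
$\zeta\leq\ell^2/(|x-\xi|\vee h)$, so the integral of $\zeta^2$ is at most
$c\,\ell^4(1+\log(\ell/h))\leq c'\ell^2$. Outside $N_\ell$ one can replace $h$ by $\ell^2$,
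and the integral is at most $c\,\ell^4\log(1/\ell)$.

\smallskip
\noindent\ref{lh-2}.\hspace{6pt}
Take $\chi=\chi_0(\ell^2\log(d_\Lambda/h))$, where $\chi_0\colon\Ri\to[0,1]$ is smooth,
vanishes on $\langle-\infty,0]$ and is one on $[1/2,\infty\rangle$. Then $\chi=1$ wherever
$d_\Lambda\geq2^{-1}\ell\,e^{-1/(2\ell^2)}$, and the statement follows.

\smallskip
\noindent\ref{lh-3}.\hspace{6pt}
Let $\pi_\xi$, $\xi\in\ell\,\Zi^2$, be a smooth partition of unity with $\pi_\xi$ supported in
$\xi+[-\ell,\ell]^2$. Set $g=\divv P$ and $\gamma_\xi=\int\pi_\xi\,g$. Then $\pi_\xi\,g=0$
unless $\xi\in\Lambda$, and $|\gamma_\xi|\leq4\ell^2\|g\|_\infty$. Fix a smooth radial $j\geq0$
with integral one which is supported in $\{0<|x|<1/2\}$, and set $j_t(x)=t^{-2}j(x/t)$.

First, suppose $f$ is smooth, is supported in $[-\ell,\ell]^2$ and has integral zero. Fix
$\iota\in C_c^\infty(-\ell,\ell)$ with integral one and $|\iota|\leq c/\ell$, and set
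$\overline f(x_1)=\int f(x_1,t)\,dt$. Then the field
\[
\Big(\iota(x_2)\int_{-\infty}^{x_1}\overline f(t)\,dt\;,\
\int_{-\infty}^{x_2}\big(f(x_1,t)-\overline f(x_1)\,\iota(t)\big)\,dt\Big)
\]
is supported in the same square, has divergence $f$ and is bounded by $c\,\ell\,\|f\|_\infty$.
By translation one obtains fields $V_\xi$, supported in $\xi+[-\ell,\ell]^2$, such that
\[
\divv V_\xi=\pi_\xi\,g-\gamma_\xi\,j_\ell(\,\cdot-\xi)\;,\qquad
|V_\xi|\leq c\,\ell\,\|g\|_\infty\;.
\]
On the support of $V_\xi$ one has $\ell\leq2\zeta$.

Secondly, the radial field
\[
V(x)=\frac{x}{2\pi|x|^2}\int_{|x'|<|x|}(j_\ell-j_h)(x')\,dx'
\]
is smooth and supported in $\{|x|\leq\ell/2\}$. It satisfies $\divv V=j_\ell-j_h$ and
$|V|\leq c/(|x|\vee h)$. Now define
\[
TP=P-\sum_{\xi\in\Lambda}\big(V_\xi+\gamma_\xi\,V(\,\cdot-\xi)\big)\;.
\]
Then $\divv TP=\sum_\xi\gamma_\xi\,j_h(\,\cdot-\xi)$. The bound on $TP-P$ follows since the
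squares have bounded overlap, and the statements on parameters are evident from the formulae.

\smallskip
\noindent\ref{lh-4}.\hspace{6pt}
Use polar coordinates $(t,\vartheta)$ about $\xi\in\Lambda$. If
$t_1\leq h<\ell/4\leq t_2\leq\ell/2$ then the Cauchy--Schwarz inequality gives
\[
\psi(t_1,\vartheta)^2\leq2\,\psi(t_2,\vartheta)^2
+2\log(\ell/(2t_1))\int_0^{\ell/2}|\partial_t\psi(t,\vartheta)|^2\,t\,dt\;.
\]
Average over $t_2$ and then integrate over the disc $t_1\leq h$. One finds
\[
h^{-2}\int_{|x-\xi|\leq h}\psi^2\leq c\,\ell^{-2}\int_{|x-\xi|<\ell/2}(\psi^2+|\nabla\psi|^2)\;.
\]
The discs on the right are disjoint subsets of $S$, and $\zeta=\ell^2/h$ on $W_\ell$. The
statement follows on multiplying by $\ell^4$ and summing over $\xi$.
\qed

\end{document}
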